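\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Sh}{\mathrm{Sh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[New conifold transitions of knots]{New conifold transitions of knots and the punctures of the augmentation curve}
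\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Lagrangian branes which have the same asymptotics as the conormal bundle of a knot, but are neither the conormal nor the knot complement. The examples include exact solid tori for infinitely many torus knots, and solid tori with the slopes of the hyperbolic branch of the figure-eight knot. We also determine the slopes of all exact fillings for every torus knot.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large $N$ duality turns a knot $K\subset S^3$ into a boundary condition for topological strings in the resolved conifold $\cX$. Ooguri-Vafa \cite{OV} start from the conormal bundle $N^*_K\cong S^1\times\bR^2$ in $T^*S^3$. It can be moved off the zero section and then carried to $\cX$ \cite{DSV}, where its holomorphic curves are counted by the colored HOMFLY polynomials \cite{ES}.

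The boundary at infinity of $N^*_K$ is a Legendrian torus $\Lambda_K$. According to Aganagic-Vafa and Aganagic-Ekholm-Ng-Vafa \cite{AV,AENV}, the B-model depends only on $\Lambda_K$. It is the \emph{augmentation curve}
\[
\{\mathrm{Aug}_K(\lambda,\mu;q)=0\}\subset(\bC^*)^2,
\]
where $\lambda,\mu$ are the holonomies along the longitude $\ell$ and the meridian $m$, and $q$ is the K\"ahler parameter. The conormal sees only the expansion of this curve at a puncture where $\mu$ stays finite and non-zero. Any other Lagrangian $L$ with boundary $\Lambda_K$ should give an expansion of the same curve. If the class $um+v\ell$ vanishes in $H_1(L;\bQ)$, we say that $L$ has \emph{slope} $u/v$. Its disk potential should then parametrize a puncture where $\mu^u\lambda^v$ stays finite and non-zero.

Two such \emph{fillings} have been studied: the conormal, of slope $\infty$, and a copy of the knot complement, of slope $0$ \cite{AENV,CEL}. Already for the trefoil the curve has punctures of a third slope. At $q=1$ they lie on the component which comes from non-abelian representations of the knot group, that is, on the A-polynomial curve \cite{Ng}. Chauhan-Ekholm-Longhi \cite[Section 2.4]{CEL} point out that it is unknown whether each puncture belongs to a Lagrangian brane.

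For the torus knot $K_{P,Q}$ the B-model is well understood. Fang-Zong \cite{FZ} obtain the open Gromov-Witten invariants of the conormal brane from the topological recursion on the curve of Brini-Eynard-Mari\~no \cite{BEM}. Hock-Shadrin \cite{HS} compute the augmentation curve and transfer the recursion to it, as predicted in \cite{GJKS}. We study the A-model of the remaining punctures. All fillings below are embedded and have Maslov class zero.

\begin{theorem*}
Let $P>Q\geq 2$ be coprime.
\begin{enumerate}
\item The torus $\Lambda_{K_{Q+1,Q}}$ bounds an exact Lagrangian solid torus of slope $Q^2-1$, which has a conifold transition. Solid tori of this kind also exist for iterated cables of any length \textup{(Theorem \ref{thm:solid-tori})}.
\item The slopes of exact fillings of $\Lambda_{K_{P,Q}}$ are precisely $\infty$, $0$ and, when $P=Q+1$, also $Q^2-1$ \textup{(Theorem \ref{thm:classification})}.
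\item For the figure-eight knot, $\Lambda_K$ bounds Lagrangian solid tori in $T^*S^3$ of slopes $2$ and $-2$. These are the slopes of the component of its augmentation curve at $q=1$ which contains the hyperbolic structure. More generally there is a filling for every knot obtained by plumbing Hopf bands to the M\"obius band of a trefoil \textup{(Theorem \ref{thm:plumbing})}.
\item If $P$ is prime to $6$, then the augmentation curve of $K_{P,Q}$ has an asymptotic direction in which no puncture has an expansion with rational coefficients \textup{(Theorem \ref{thm:irrational})}.
\end{enumerate}
\end{theorem*}

By (1), a brane $S^1\times\bR^2$ in $\cX$ which is asymptotic to $\Lambda_K$ need not be the Ooguri-Vafa brane, even up to diffeomorphism relative to the boundary. By (1) and (3), every slope of the augmentation curve at $q=1$ comes from a Lagrangian when $K$ is the trefoil or the figure-eight knot. Since disk invariants are rational numbers, (4) shows that the question of \cite{CEL} has a negative answer in general for branes with $b_1=1$.

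\begin{remark}
The constructions closest to (1) are those of Hughes-Roy \cite{HR} and Chen-Galloway-Hughes-Wei \cite{CGHW}. They spin rotationally symmetric Lagrangian surfaces to fill twist-spun Legendrian tori. Our local model is a spun disk of this type, and the new point is that its boundary can be a knot conormal. The double cover in (3) uses the local model of Legendrian weaves \cite{CZ}. Lagrangian branched covers of 3-manifolds also appear in \cite{ELPS}. The proof of (2) refines the observation that an exact filling gives a torus of augmentations (see e.g.\ \cite{GR}), by following this torus to positive characteristic.
\end{remark}

\begin{remark}
This paper falls short of a mirror theorem for the new branes, since we do not compute their open Gromov-Witten invariants. For the non-exact fillings in (3) we match only the slopes with the B-model, and we do not know whether they can be moved off the zero section. The predicted relation between disk potentials and punctures is not used in any proof.
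\end{remark}

\subsection*{Outline}
Section \ref{sec:fillings} fixes the definitions and a chart around the conormal bundle. The exact solid tori are built in Section \ref{sec:solid-tori}. In Section \ref{sec:classification} we attach hypergeometric representations to an arbitrary exact filling of a torus knot, and find its slope by counting them. Section \ref{sec:hyperbolic} constructs fillings from non-orientable spanning surfaces. Section \ref{sec:punctures} compares these results with the curve of Hock-Shadrin.

\section{Lagrangian fillings and the resolved conifold}
\label{sec:fillings}

\subsection{Fillings and their slopes}
We identify $\Lambda_K$ with the boundary of a tubular neighborhood of $K$. Its homology has the basis $m,\ell$, where $\ell$ is the Seifert longitude.

\begin{definition}
A \emph{filling} of $\Lambda_K$ is a connected, properly embedded Lagrangian $L\subset T^*S^3$ of Maslov class zero with the following property. As $t\to0$, the rescalings $tL$ converge to $N^*_K$, smoothly and with multiplicity one, on compact subsets of $T^*S^3\setminus S^3$. It is an \emph{exact filling} if $L$ is exact and equals $N^*_K$ outside a compact set.
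\end{definition}

A filling is the interior of a compact 3-manifold with boundary $\Lambda_K$. It is orientable because its Maslov class vanishes. Hence the kernel of $H_1(\Lambda_K;\bQ)\to H_1(L;\bQ)$ is spanned by one class $um+v\ell$. The \emph{slope} of $L$ is $u/v\in\bQ\cup\{\infty\}$.

\subsection{A chart around the conormal bundle}\label{sec:chart}
Let $(\varphi,\zeta)\in S^1\times\bC$ be oriented tubular coordinates, with $K=\{\zeta=0\}$. Their \emph{framing} is the linking number $a$ of $K$ with a circle on which $\zeta$ is a non-zero constant. We write a covector as
\[
p_\varphi\,d\varphi+\Re(\bar p\,d\zeta),\qquad p=\rho e^{i\theta}.
\]
Where $\rho>0$, put $e^{-i\theta}\zeta=u+iv$. The Liouville form becomes
\[
d(\rho u)-(u\,d\rho+\rho v\,d\theta-p_\varphi\,d\varphi).
\]
So the covector $u\,d\rho+\rho v\,d\theta-p_\varphi\,d\varphi$ identifies a neighborhood of $N^*_K\setminus K$ with a neighborhood of the zero section in $T^*(\bR_{>0}\times T^2)$, where the symplectic form is taken with the opposite sign. We call this the \emph{Legendre chart}. Two kinds of graphs in this chart will be used.
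\begin{itemize}
\item The graph of $\delta\,d\theta$ is $\{p_\varphi=0,\ \bar p\zeta=i\delta\}$.
\item For a closed braid $\zeta=\zeta(\varphi)$ near $K$, the graph of the multivalued form $d\Re(\rho e^{-i\theta}\zeta(\varphi))$ is the conormal bundle of the braid, minus its zero section.
\end{itemize}

\subsection{The conifold transition}
We say that a filling \emph{has a conifold transition} if it is isotopic, through fillings, to a filling $L$ disjoint from the zero section.

When $L$ is a solid torus, it gives a Lagrangian in $\cX$ as follows. Identify $T^*S^3\setminus S^3$ with $\cX\setminus\bP^1$, compatibly with scaling (see \cite{DSV,FZ}). The K\"ahler form of $\cX$ is $\omega_0+\epsilon^2\omega_{\bP^1}$, where $\omega_0$ is the form of $T^*S^3$ and $\omega_{\bP^1}$ is scale invariant. Take a tubular neighborhood of $L$ which is conical at infinity. Since $H^2(L;\bR)=0$, the form $\omega_{\bP^1}$ has a primitive there, and we may choose it to be scale invariant outside a compact set. Moser's vector field then has length $O(\epsilon^2/r)$ at distance $r$ from the vertex of the cone. For small $\epsilon$ its flow carries $L$ to a Lagrangian in $\cX$ with the same asymptotic cone.

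\section{Exact solid tori for torus knots and their cables}
\label{sec:solid-tori}

We build an exact filling and its conifold transition at the same time, by induction on the number of cablings.

\begin{definition}
A knot $K$ with an integer $a$ is \emph{admissible} if there are tubular coordinates of framing $a$ and a smooth family of proper Lagrangian embeddings
\[
\iota_t:\bC\times S^1\to T^*S^3,\qquad t\in[0,1],
\]
with the following properties.
\begin{enumerate}
\item For large $|w|$, the point $\iota_t(w,\theta)$ is the point with $\rho e^{i\varphi}=w$ and angle $\theta$ on the graph of $\delta_t\,d\theta$ in the Legendre chart. Here $\delta_t\in\bR$ and $\delta_0=0$.
\item The image of $\iota_1$ is disjoint from the zero section.
\end{enumerate}
\end{definition}

Let $L_t$ be the image of $\iota_t$. The group $H_1(L_0)$ is generated by a $\theta$-circle in the end, and this circle bounds a disk in $N^*_K$. So $L_0$ is exact and every $L_t$ has Maslov class zero. The $\varphi$-circle at constant $\theta$ has class $am+\ell$ and bounds a disk in $L_0$. Therefore $L_0$ is an exact filling of slope $a$ which has a conifold transition.

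\subsection{The unknot}
The induction starts from the complement brane of the unknot.

\begin{lemma}\label{lem:unknot}
The unknot is admissible with $a=0$.
\end{lemma}
\begin{proof}
Let $K=\{z_2=0\}\subset S^3\subset\bC^2$, with $\varphi=\arg z_1$ and $\zeta=z_2$. Let $b:\bR\to\bR$ be a small smooth function, supported in a small interval, with $b(0)>0$. For small $\delta\geq0$ consider
\begin{equation}\label{eqn:unknot}
p_\varphi=0,\qquad \bar p\zeta=b(|p|^2-|\zeta|^2)+i\delta,\qquad |\zeta|\leq 1/2.
\end{equation}
The Hopf map $(\zeta,p)\mapsto(|p|^2-|\zeta|^2,\bar p\zeta)$ is the quotient by the diagonal circle action, and is a submersion away from the origin. The middle equation defines the preimage of a curve which avoids the origin. This preimage is an invariant annulus in a level set of the moment map $\Im(\bar p\zeta)$, so it is Lagrangian. Its product with the $\varphi$-circle is \eqref{eqn:unknot}.

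For large $|p|$ the function $b$ vanishes, and \eqref{eqn:unknot} is the graph of $\delta\,d\theta$. It also vanishes near $|\zeta|=1/2$, where \eqref{eqn:unknot} is the graph of $-\delta\,d\arg z_2$ over $S^3$. We continue by this graph over the solid torus $\{|z_2|\geq1/2\}$, in which the $\varphi$-circle bounds a disk. The resulting solid torus depends smoothly on $\delta$. It misses the zero section when $\delta>0$.
\end{proof}

\subsection{A branched Lagrangian over the solid torus}
Fix $r\geq2$ and $\varepsilon=\pm1$. Consider the branched cover
\[
\bC\times S^1\to\bC\times S^1,\qquad (s,\theta)\mapsto(w,\theta)=(s^r,\theta),
\]
and write $s=|s|e^{i\sigma}$. Choose a smooth function $R$ with $R'>0$ on $(0,\infty)$, such that $R(x)=x^{r+1}$ for small $x$ and $R(x)=x^r$ for large $x$. Define
\[
f(s,\theta)=R(|s|)\cos\big((r+1)\sigma-\varepsilon\theta\big).
\]
Away from $s=0$, we view $df$ as an $r$-valued closed form in $(w,\theta)$.

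\begin{lemma}\label{lem:model}
For $\kappa>0$, the graph of $\kappa\,df$ extends over $s=0$ to a proper Lagrangian embedding $\bC\times S^1\to T^*(\bC\times S^1)$.
\end{lemma}
\begin{proof}
Near $s=0$ we have $f=\Re(s^{r+1}e^{-i\varepsilon\theta})$, and so
\[
df=\frac{r+1}{r}\Re\big(se^{-i\varepsilon\theta}\,dw\big)+\frac{\partial f}{\partial\theta}\,d\theta.
\]
The coefficients are smooth in $(s,\theta)$, and the coefficient of $dw$ is a non-zero multiple of $s$. Hence the graph extends to a proper Lagrangian immersion.

Two distinct points over the same base point are $(s,\theta)$ and $(\omega s,\theta)$, with $s\neq0$, $\omega^r=1$ and $\omega\neq1$. Since $\omega^{r+1}=\omega$,
\[
f(\omega s,\theta)-f(s,\theta)=R(|s|)\Re\big((\omega-1)e^{i(r+1)\sigma-i\varepsilon\theta}\big).
\]
The derivatives of this function in $|s|$ and in $\theta$ are non-zero multiples of the real and the imaginary part of the same non-zero number. They cannot both vanish, so the immersion is injective.
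\end{proof}

\subsection{Cabling}
We denote by $K^{r,k}$ the cable of $K$ in the class $r\ell+km$.

\begin{proposition}\label{prop:cable}
If $(K,a)$ is admissible, then for $r\geq2$ and $\varepsilon=\pm1$ so is
\begin{equation}\label{eqn:cable}
(K',a')=\big(K^{r,\;ra+\varepsilon(r+1)},\ r^2a+\varepsilon(r^2-1)\big).
\end{equation}
\end{proposition}
\begin{proof}
Over the end of $L_t$, the Legendre chart translated by $\delta_t\,d\theta$ is a Weinstein chart. By the relative and parametric form of Weinstein's theorem, after shrinking the end it extends to a smooth family of Weinstein charts of all of $L_t$. Their domain may be taken to contain $\{|\zeta|<c,\ |p_\varphi|<c\rho\}$ over the end, for some $c>0$. On the end we have $\rho=|s|^r$ and $\varphi=r\sigma$, so that
\[
\kappa f=\Re\big(\rho e^{-i\theta}\zeta(\sigma)\big),\qquad \zeta(\sigma)=\kappa e^{i\varepsilon(r+1)\sigma}.
\]
For small $\kappa$ the Lagrangian of Lemma \ref{lem:model} therefore lies in the domain of these charts. Let $L'_t\subset T^*S^3$ be its image.

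The curve $\sigma\mapsto(r\sigma,\zeta(\sigma))$ has class $r(am+\ell)+\varepsilon(r+1)m$, so it is $K'$. Use $(\sigma,\zeta')$, with $\zeta'=\zeta-\zeta(\sigma)$, as tubular coordinates for $K'$. This change does not affect $p$. By Section \ref{sec:chart}, the end of $L'_t$ is
\[
\{p_\sigma=0,\ \bar p\zeta'=i\delta_t\},
\]
which is the graph of $\delta_t\,d\theta$ in the Legendre chart of $K'$. After a radial reparametrization of $s$, condition (1) holds. The end of $L'_1$ misses the zero section because $\rho>0$ there. The rest of $L'_1$ lies close to a compact part of $L_1$ when $\kappa$ is small. So condition (2) holds.

The framing of $(\sigma,\zeta')$ is the linking number of $K'$ with its translate by a small constant $\zeta'$. For an unknotted $K$ with $a=0$ this is the writhe $\varepsilon(r+1)(r-1)$ of the braid $\zeta(\sigma)$. In general, both curves wind $r$ times around a solid torus of framing $a$, which adds $r^2a$.
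\end{proof}

Lemma \ref{lem:unknot} and Proposition \ref{prop:cable} together give the following theorem.

\begin{theorem}\label{thm:solid-tori}
Let $(K,a)$ be obtained from the unknot with $a=0$ by finitely many operations \eqref{eqn:cable}. Then $\Lambda_K$ has an exact filling of slope $a$ which is diffeomorphic to $S^1\times\bR^2$ and has a conifold transition. In particular this holds for $K_{Q+1,Q}$ with $a=Q^2-1$.
\end{theorem}

For example, the right-handed trefoil has such a filling of slope $3$. Its $(2,3)$-cable and its $(2,9)$-cable have such fillings of slopes $9$ and $15$.

\section{Exact fillings of a torus knot}
\label{sec:classification}

In this section $K=K_{P,Q}$ with $P>Q\geq2$, and $L$ is any exact filling of $\Lambda_K$. Let $j:S^3\setminus K\to S^3$ be the inclusion.

\subsection{Sheaves from a filling}
For a commutative ring $S$, let $\Loc(L;S)$ be the bounded derived category of sheaves of $S$-modules on $L$ with locally constant cohomology. Let $\Sh_K(S)$ be the bounded derived category of sheaves on $S^3$ with microsupport in $S^3\cup N^*_K$. Equivalently, the cohomology sheaves are locally constant on $K$ and on its complement \cite[Chapter 8]{KS}.

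The \emph{microlocal monodromy} $M(\cF)$ of $\cF\in\Sh_K(S)$ is a locally constant complex on $\Lambda_K$. Its stalk is the cone of the map from the stalk of $\cF$ at a point of $K$ to the stalk at a nearby point off $K$ (cf.\ \cite{Gao}). Since $L$ is an orientable 3-manifold, it is spin. We use the sheaf quantization of exact Lagrangians in the following form.

\begin{theorem}[Jin-Treumann \cite{JT}; see also \cite{Gui,Li}]\label{thm:JT}
There is an $S$-linear, triangulated, fully faithful functor
\[
\Phi:\Loc(L;S)\to\Sh_K(S),
\]
compatible with extension of scalars, and a natural isomorphism $M(\Phi(E))\cong E|_{\Lambda_K}\otimes o$. Here $o$ is a fixed rank one local system on $\Lambda_K$ with monodromy in $\{\pm1\}$.
\end{theorem}

\subsection{Hypergeometric representations}
The knot group is $\pi=\langle x,y\mid x^P=y^Q\rangle$. The element $h=x^P$ is central, and $h=\ell m^{PQ}$. If $cQ+dP=1$, we can take $m=x^cy^d$. Put $\sx=x^{-c}$ and $\sy=y^d$. Then
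\[
\pi=\langle \sx,\sy,h\mid h\text{ central},\ \sx^P=h^{-c},\ \sy^Q=h^d\rangle,\qquad m=\sx^{-1}\sy.
\]
The inverse change of generators is $x=\sx^{-Q}h^d$, $y=\sy^Ph^c$.

Let $z\in S^*$. A \emph{pair of degree} $n\geq1$ consists of monic polynomials $f,g\in S[T]$ of degree $n$ with
\[
f\mid T^P-z^{-c},\qquad g\mid T^Q-z^d.
\]
The next lemma is a form of Levelt's theorem \cite{BH}. Over $\bC$, the augmentations of torus knots which come from such representations were found by Cornwell \cite{Co}.

\begin{lemma}\label{lem:Levelt}
For each pair $(f,g)$ there is a representation $H(f,g)$ of $\pi$ on a free $S$-module, unique up to isomorphism, with the following properties. The element $h$ acts by $z$. The characteristic polynomials of $\sx,\sy$ are $f,g$. The image of $m-1$ lies in $Se$ for a vector $e$ which is cyclic for $\sx$. Moreover $\mu=\det m=g(0)/f(0)$ satisfies
\begin{equation}\label{eqn:det}
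\mu^{PQ}=z^n.
\end{equation}
\end{lemma}
\begin{proof}
The module must be $S[T]/(f)$, with $e=1$ and $\sx=T$. We must have $\sy=\sx(1+e\phi)$ for a linear form $\phi$. Then
\[
\det(T-\sy)=f(T)-\sum_{i=0}^{n-1}T^i\phi\big(f_i(\sx)\sx e\big),\qquad\text{where }\ \frac{f(T)-f(T')}{T-T'}=\sum_i T^if_i(T').
\]
Each $f_i$ is monic of degree $n-1-i$, so the vectors $f_i(\sx)\sx e$ form a basis. Exactly one $\phi$ gives $\det(T-\sy)=g$. The relations of $\pi$ then hold by the Cayley-Hamilton theorem. Finally $\mu^{PQ}=(\det\sy)^{PQ}(\det\sx)^{-PQ}=z^{n(dP+cQ)}$.
\end{proof}

If $\mu-1=\phi(e)$ is a unit, then $H(f,g)=\ker\phi\oplus Se$. In this case the sheaf $j_*H(f,g)$ (not derived) has the free stalk $\ker\phi$ on $K$, and its formation commutes with change of rings. Its microlocal monodromy is the line $Se$, on which $m$ and $h$ act by $\mu$ and $z$.

For a character $\chi:H_1(L;\bZ)\to S^*$, let $E_\chi$ be the corresponding local system. Let $\mu(\chi)=\pm\chi(m)$ and $z(\chi)=\pm\chi(h)$ be the monodromies of $E_\chi|_{\Lambda_K}\otimes o$.

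\begin{proposition}\label{prop:sheaf}
Let $S$ be a field or a discrete valuation ring. Write $\mu=\mu(\chi)$ and $z=z(\chi)$, and suppose that $\mu-1$ is a unit.
\begin{enumerate}
\item If $S$ is a field, then $\mu^{PQ}=z^n$ for some $n\geq1$.
\item If $z-1$ is also a unit, then $\Phi(E_\chi)\cong j_*H(f,g)$ for a pair $(f,g)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cF=\Phi(E_\chi)$. Let $W^i$ and $V^i$ be the stalks of its $i$-th cohomology sheaf on $K$ and off $K$. By Theorem \ref{thm:JT}, $W^i\cong V^i$ for $i\neq0,1$, and there is an exact sequence
\[
0\to W^0\to V^0\to S\to W^1\to V^1\to0.
\]
The meridian acts by $\mu$ on $S$ and trivially on $W^i$. So the map $S\to W^1$ is zero. It follows that the cohomology sheaves in degrees $i\neq0$ are locally constant on $S^3$, hence constant. It also follows that $V^0=W^0\oplus Se$, where $Se$ is the image of $m-1$.

Let $V\subset V^0$ be the subrepresentation generated by $e$. The central element $h$ acts on $V$ by $z$. The submodule $S[\sx]e$ is stable under $m^{\pm1}$, and under $\sx^{-1}$ because $\sx^P$ is an invertible scalar on it. Hence $V=S[\sx]e$, and in the same way $V=S[\sy]e$. If $V$ is free, then $V\cong H(f,g)$ for a pair $(f,g)$ by Lemma \ref{lem:Levelt}. This proves (1).

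Now suppose that $z-1$ is a unit. The meridian normally generates $\pi$ and acts trivially on $V^0/V$, so $\pi$ acts trivially on $V^0/V$. The eigenspaces of $h$ therefore split $V^0$ into $V$ and a trivial representation. Thus $\cF$ is an iterated extension of $j_*V$ and of shifted constant sheaves.

The cohomology of a group vanishes if some central element minus $1$ acts invertibly on the coefficients. We apply this to $h$ on the aspherical spaces $S^3\setminus K$, $\Lambda_K$ and $K$. The Mayer-Vietoris sequence gives $R\Gamma(S^3;j_*V)=0$. Together with Verdier duality, this shows that there are no non-zero morphisms of any degree between $j_*V$ and a constant sheaf, in either direction. So $j_*V$ is a direct summand of $\cF$. The ring $\mathrm{End}(\cF)=S$ has no non-trivial idempotents, and hence $\cF=j_*V$.

This proves (2) for a field. For a valuation ring with residue field $k$, the field case shows that $\cF\otimes^{\mathbb L}k$ lies in degree $0$. So the finitely generated module $V$ has no torsion, and it is free.
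\end{proof}

\subsection{Characters and pairs}\label{sec:pairs}
From now on we assume that the slope of $L$ is not $\infty$. Then $m$ has infinite order in $H_1(L;\bZ)$. So does $h$: otherwise a complex character with $\chi(m)$ transcendental would contradict Proposition \ref{prop:sheaf}(1). Thus $m$ is a non-zero rational multiple of $h$ in $H_1(L;\bQ)$.

Fix a transcendental number $z$, and define
\[
\cC=\{\chi:H_1(L;\bZ)\to\bC^*\mid z(\chi)=z\},\qquad A=\Hom\big(H_1(L;\bZ)/\bZ h,\ \bC^*\big).
\]
The set $\cC$ is a torsor over $A$. For $\chi\in\cC$ the number $\mu(\chi)$ is transcendental, so Proposition \ref{prop:sheaf} gives a pair $(f_\chi,g_\chi)$. By \eqref{eqn:det}, its degree $n$ satisfies $PQ\,m=nh$ in $H_1(L;\bQ)$. In particular $n$ does not depend on $\chi$, and
\begin{equation}\label{eqn:slope}
\text{the slope of $L$ is }\ PQ\,\frac{n-1}{n}.
\end{equation}
Let $\cD$ be the set of all complex pairs of degree $n$. An element of $\cD$ is a choice of $n$ roots of $T^P-z^{-c}$ and $n$ roots of $T^Q-z^d$. So $1\leq n\leq Q$ and $|\cD|=\binom Pn\binom Qn$. Since $\Phi$ is fully faithful, the map
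\[
\Psi:\cC\to\cD,\qquad\chi\mapsto(f_\chi,g_\chi)
\]
is injective. Therefore $A$ is finite.

Choose an integer $N$, divisible by $PQ\,|A|$, and an $N$-th root $t$ of $z$, such that all values of all $\chi\in\cC$ lie in $\bZ[e^{2\pi i/N}][t^{\pm1}]$. This ring also contains the roots of both polynomials above. For each prime number $p$ choose a prime $\fp$ of $\bZ[e^{2\pi i/N}]$ above it. The localization of our ring at the ideal generated by $\fp$ is a discrete valuation ring inside $\bC$. Let $(S,\fm)$ be its completion.

The element $t$ remains transcendental in $S/\fm$. By \eqref{eqn:det}, the elements $z-1$ and $g(0)/f(0)-1$ are units of $S$ for every $(f,g)\in\cD$. By Proposition \ref{prop:sheaf} and extension of scalars, we have
\begin{equation}\label{eqn:integral}
\Phi(E_\chi)\cong j_*H(f_\chi,g_\chi)\qquad\text{over $S$, for all }\chi\in\cC.
\end{equation}

\subsection{Congruences}
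The main point is that the image of $\Psi$ is closed under congruence.

\begin{lemma}\label{lem:congruence}
Let $\chi\in\cC$.
\begin{enumerate}
\item For $\chi'\in\cC$, we have $\Psi(\chi')\equiv\Psi(\chi)\bmod\fm$ if and only if the order of $\chi'/\chi$ is a power of $p$.
\item If $(f,g)\in\cD$ and $(f,g)\equiv\Psi(\chi)\bmod\fm$, then $(f,g)$ lies in the image of $\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $\Phi$ is $S$-linear and triangulated, so it commutes with the reduction of \eqref{eqn:integral} modulo $\fm^k$.

(1) By Lemma \ref{lem:Levelt}, the two pairs are congruent if and only if $\Phi(E_{\chi'}/\fm)\cong\Phi(E_\chi/\fm)$. By full faithfulness this means $\chi'\equiv\chi\bmod\fm$. A root of unity is congruent to $1$ exactly when its order is a power of $p$.

(2) Let $\cG=j_*H(f,g)$ over $S$. Then $\cG/\fm\cong\Phi(E_\chi/\fm)$, and $\cG/\fm^k$ is an iterated extension of copies of this sheaf. The essential image of a fully faithful triangulated functor is closed under extensions. Hence $\cG/\fm^k\cong\Phi(E_k)$ for some $E_k\in\Loc(L;S)$.

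By the microlocal monodromy, the stalk of $E_k$ is $S/\fm^k$ in degree $0$. So $E_k$ is given by a character $\chi_k$ with values in $(S/\fm^k)^*$, and $z(\chi_k)=z$. The projection $\cG/\fm^{k+1}\to\cG/\fm^k$ comes from a map $E_{k+1}\to E_k$, which is surjective on stalks by naturality. Thus $\chi_{k+1}$ reduces to $\chi_k$.

The limit is a character $\chi'$ with values in $S^*$ and $z(\chi')=z$. The quotient $\chi'/\chi$ factors through $H_1(L;\bZ)/\bZ h$, so its values are $N$-th roots of unity. Hence $\chi'\in\cC$. The pairs $\Psi(\chi')$ and $(f,g)$ agree modulo every $\fm^k$, so they are equal.
\end{proof}

\begin{proposition}\label{prop:bijection}
The map $\Psi$ is a bijection.
\end{proposition}
\begin{proof}
Join two roots of $T^P-z^{-c}$ by an edge when their ratio has prime power order. This graph is connected, so the transpositions along its edges generate the symmetric group of the roots. If the order is a power of $p$, the transposition does not change $f$ modulo $\fm$. By Lemma \ref{lem:congruence}(2), the image of $\Psi$ is invariant under all permutations of these roots. The same holds for $T^Q-z^d$. The product of the two symmetric groups acts transitively on $\cD$.
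\end{proof}

\subsection{The slopes}

\begin{theorem}\label{thm:classification}
Let $P>Q\geq2$ be coprime. The set of slopes of exact fillings of $\Lambda_{K_{P,Q}}$ is $\{\infty,0,Q^2-1\}$ if $P=Q+1$, and $\{\infty,0\}$ otherwise.
\end{theorem}
\begin{proof}
These slopes occur, by the conormal, the complement \cite{AENV} and Theorem \ref{thm:solid-tori}. Conversely, let $L$ be an exact filling of finite slope. By Proposition \ref{prop:bijection} and Lemma \ref{lem:congruence}(1), every congruence class in $\cD$ has exactly $|A_p|$ elements, where $A_p$ is the $p$-primary part of $A$.

If $p\nmid PQ$, the roots stay distinct modulo $\fm$, and $|A_p|=1$. Let $p^k>1$ be the exact power of $p$ in $P$. Modulo $\fm$ the roots of $T^Q-z^d$ stay distinct, and those of $T^P-z^{-c}$ collide in groups of size $p^k$. Choose $f$ whose roots fill up some of these groups, together with $i$ roots from one more group. The congruence class of $(f,g)$ has $\binom{p^k}{i}$ elements. This binomial coefficient is not divisible by $p^{k+1}$, and $|A_p|$ is a power of $p$. Hence $|A_p|\leq p^k$.

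The same bound holds for the primes dividing $Q$. If $n=Q$, then $|A_p|=1$ for these primes, since there is only one choice of $g$. We conclude that
\[
\binom Pn\binom Qn=|A|\leq
\begin{cases}PQ,&n<Q,\\ P,&n=Q.\end{cases}
\]
Since $\binom Qn\geq Q$ for $1\leq n<Q$, in both cases $\binom Pn\leq P$. As $1\leq n\leq Q<P$, either $n=1$ or $n=Q=P-1$. By \eqref{eqn:slope} the slope is $0$ in the first case and $Q^2-1$ in the second.
\end{proof}

\begin{remark}
The proof identifies the local systems on the solid torus of Theorem \ref{thm:solid-tori}. For $K_{Q+1,Q}$, the generic ones of rank one correspond to the representations $H(f,g)$ of rank $Q$. For the trefoil this is the non-abelian component, since \eqref{eqn:det} becomes $(\lambda\mu^3)^2=1$.
\end{remark}

\section{Fillings from non-orientable spanning surfaces}
\label{sec:hyperbolic}

\subsection{Two-valued closed forms}
Let $F\subset S^3$ be a compact connected surface with boundary, possibly non-orientable.

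\begin{definition}
A \emph{trivalent form} for $F$ consists of a non-empty link $B$ disjoint from $F$, and a nowhere vanishing closed $1$-form $\alpha$, defined up to sign, on $S^3\setminus(\partial F\cup B)$. We require the following.
\begin{enumerate}
\item The form $\alpha$ vanishes on the tangent planes of $F$.
\item Each component of $\partial F$ has tubular coordinates in which $F=\{\zeta\in\bR_{\geq0}\}$ and $\alpha=\pm d\arg\zeta$.
\item Each point of $B$ has local coordinates in $\bC\times\bR$, with first component $w$, in which $B=\{w=0\}$ and $\alpha=\pm d\Re w^{3/2}$.
\end{enumerate}
\end{definition}

If $K=\partial F$ is a knot, then $F$ meets $\Lambda_K$ in a class $\nu m+\ell$. The integer $\nu$ is the \emph{boundary slope} of $F$. Let $\Sigma\to S^3$ be the double cover branched along $B$.

\begin{proposition}\label{prop:double}
Suppose that $F$ has a trivalent form and $K=\partial F$ is a knot. Then $K$ has two lifts $K_\pm$ to $\Sigma$, and $\Lambda_K$ has a filling of slope $\nu/2$ diffeomorphic to $\Sigma\setminus K_+$.
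\end{proposition}
\begin{proof}
The sign of $\alpha$ changes around each meridian of $B$, and does not change around $m$. So $\alpha$ becomes single-valued on $\Sigma$. By (2), the cover is trivial near $K$. In tubular coordinates of framing $0$ we have $\alpha=\pm(d\arg\zeta-\nu\,d\varphi)$ near $K_\pm$.

Choose a closed form $\xi$ on $S^3\setminus K$ which equals $d\arg\zeta$ near $K$, and put $\beta=\xi+\alpha$. Then
\[
\beta=2\,d\arg\zeta-\nu\,d\varphi\ \text{ near }K_+,\qquad \beta=\nu\,d\varphi\ \text{ near }K_-.
\]
In particular $\beta$ is smooth along $K_-$. Near the branch locus, use the coordinate $s$ on $\Sigma$ with $s^2=w$. There $\beta=\xi+\frac32\Re(s\,dw)$. As in Lemma \ref{lem:model}, the graph of $\beta$ is a Lagrangian immersion
\[
\Sigma\setminus K_+\to T^*S^3.
\]
It is injective, because the two sheets differ by $2\alpha\neq0$. Its end is $\{\bar p\zeta=-2i,\ p_\varphi=-\nu\}$. So the image $L$ is properly embedded, and $tL$ converges to $N^*_K$.

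Any loop in $L$ can be moved off the branch locus. There $L$ is transverse to the cotangent fibers, so its Maslov class vanishes. The Liouville form restricts to the closed form $\beta$ on $L$, whose periods on $m$ and $\ell$ are $4\pi$ and $-2\pi\nu$. The class which dies in $H_1(L;\bQ)$ has period zero, so it is a multiple of $\nu m+2\ell$.
\end{proof}

\subsection{The M\"obius band and Hopf plumbing}

\begin{lemma}\label{lem:Mobius}
The M\"obius band $F_0$ spanning a trefoil has a trivalent form. Its link $B$ is an unknot which links the core of $F_0$ once.
\end{lemma}
\begin{proof}
Up to a reflection, $K=\{z_1^3=z_2^2\}\subset S^3$. Define $J:S^3\to\bC\cup\{\infty\}$, and a function $\vartheta$ up to sign and $2\pi\bZ$, by
\[
J=\frac{z_1^3}{z_1^3-z_2^2}=\sin^2\frac{\vartheta}{2}.
\]
The function $J$ is invariant under the $\bC^*$-action of weights $(2,3)$ on $\bC^2$. So it is a submersion on $S^3\setminus\{z_1z_2=0\}$. Put $\alpha=\pm d\Re\vartheta$ and $B=\{z_1=0\}$. The set $J^{-1}([1,\infty])$ is the M\"obius band $F_0$, with core $\{z_2=0\}$, and $\Re\vartheta=\pi$ on it.

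Near a point of the core, $\vartheta-\pi$ is $z_2$ times a non-vanishing smooth function. Hence $\alpha$ is smooth and non-zero there. Near a point of $B$, the function $w=\vartheta^{2/3}$ is $z_1$ times a non-vanishing smooth function, which gives (3). Near $K$, one of $-e^{\pm i\vartheta}$ is a holomorphic function of $1/J$ with a simple zero. Taking it as $\zeta$ gives (2).
\end{proof}

The next lemma adapts the proof that Hopf plumbing preserves fiberedness \cite{St,Ga}.

\begin{lemma}\label{lem:plumbing}
Let $F'$ be obtained from $F$ by plumbing a Hopf band inside a small ball which misses $B$. If $F$ has a trivalent form with link $B$, then so does $F'$.
\end{lemma}
\begin{proof}
Let $Z(F)$ be the exterior of $\partial F$, cut open along $F$. Its boundary consists of a horizontal part, which double covers $F$, and of vertical annuli. The horizontal part is a leaf of $\alpha$. Near the vertical annuli $\alpha=\pm d\tau$, where $\tau=\arg\zeta\in[0,2\pi]$.

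Let $G$ be the Hopf band and $D=F\cap G$ the plumbing square. Since $G$ is a fiber surface, $Z(G)=G\times[0,2\pi]$. The plumbing sphere divides $Z(F')$ into $Z(F)$ and $Z(G)$. They are glued by identifying one copy of $D$ in the horizontal boundary of $Z(F)$ with $D\times\{0\}$.

Let $\gamma$ be an arc across $G$ which is disjoint from $D$. Cutting along $\gamma\times[0,2\pi]$ turns $Z(G)$ into a product over a rectangle containing $D$. This product can be absorbed into a collar of $Z(F)$. Hence $Z(F')$ is $Z(F)$ with a product handle $[0,1]\times\gamma\times[0,2\pi]$ attached along two vertical strips. This description uses only the two sides of $D$, and not an orientation of $F$.

Extend $\alpha$ over the handle by $\pm d\tau$. Near the horizontal boundary of $Z(F')$, the form $\alpha$ is, up to sign, the differential of a collar coordinate. So it is smooth after we glue this boundary back to $F'$. On each boundary torus of the exterior of $\partial F'$ it comes from a fibration over $\bR/2\pi\bZ$, with the curve on $F'$ as one fiber. Choose a collar of this torus tangent to $\ker\alpha$, and extend $\alpha$ by $\pm d\arg\zeta$.
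\end{proof}

\begin{theorem}\label{thm:plumbing}
Let $F$ be obtained from the M\"obius band of a trefoil by finitely many Hopf plumbings. Suppose that $K=\partial F$ is a knot, and let $\nu$ be the boundary slope of $F$. Then $\Lambda_K$ has a filling of slope $\nu/2$. For the figure-eight knot there are fillings of slopes $2$ and $-2$ which are diffeomorphic to $S^1\times\bR^2$.
\end{theorem}
\begin{proof}
The first statement follows from Lemmas \ref{lem:Mobius} and \ref{lem:plumbing} and Proposition \ref{prop:double}.

The figure-eight knot has two checkerboard surfaces, of boundary slopes $4$ and $-4$. Each is the plumbing of a band $F_0$ with three half twists and a Hopf band $G$, along a square $D$ which crosses $F_0$ \cite{HT}. So $K$ is the band sum of the two components of the Hopf link $\partial G$ along $F_0\setminus D$.

These two components bound disks in the plumbing ball which meet in a single clasp. Together with $F_0\setminus D$ they form an immersed disk in $S^3\setminus B$ with boundary $K$. A path in this disk from one sheet of the clasp to the other closes up to a loop which runs once along $F_0$, and so links $B$ once. Hence the disk lifts to an embedded disk in $\Sigma$. Since $B$ is an unknot, $\Sigma=S^3$. Thus $K_+$ is an unknot in $S^3$, and its complement is $S^1\times\bR^2$.
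\end{proof}

The A-polynomial of the figure-eight knot, written in $\mu=M^2$ and $\lambda=L$, is
\[
\lambda(1-\mu-2\mu^2-\mu^3+\mu^4)-\mu^2-\lambda^2\mu^2.
\]
Up to sign conventions it is a factor of the augmentation polynomial at $q=1$ \cite{Ng}. At each of its four punctures one of $\lambda\mu^{\pm2}$ tends to $1$. So its slopes are those of Theorem \ref{thm:plumbing}.

\section{The punctures of the augmentation curve of a torus knot}
\label{sec:punctures}

\subsection{The curve}
We quote the description of the augmentation curve of $K_{P,Q}$ from \cite[Sections 2 and 3]{HS}. For generic $X$, let $z_1,\dots,z_{P+Q}$ be the solutions of
\begin{equation}\label{eqn:BEM}
X=z^Q\,U(z)^P,\qquad U(z)=\frac{1-q^{-1/2}z}{1-q^{1/2}z}.
\end{equation}
The points of the augmentation curve over $X$ are $(X,Y_I)$, where $I$ runs over the $Q$-element sets of solutions. The values $Y_I$ are distinct. Each is a rational function, over $\bQ(q^{1/2})$, of $X$ and of the symmetric functions of $I$, and
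\[
Y_I^Q=\prod_{z\in I}U(z)^{-1}.
\]

All punctures lie over $X=0$ and $X=\infty$. As $X\to0$, there are $P$ solutions which tend to the zero of $U$, and the others tend to $0$. As $X\to\infty$, there are $P$ solutions which tend to the pole of $U$, and the others tend to $\infty$. We say that a puncture has \emph{type} $n$ if $I$ contains $n$ of these $P$ solutions. Then $X^nY^{PQ}$ has a finite non-zero limit. So the types $n=0,\dots,Q$ are the asymptotic directions of the curve, up to sign.

The coordinate $X$ belongs to the framing $PQ$, and type $n$ corresponds to the slope \eqref{eqn:slope}. Types $0$ and $1$ are those of the conormal and of the complement. The solid torus of Theorem \ref{thm:solid-tori} has type $Q$. For the trefoil these are all the types.

\subsection{Punctures without a brane}
Let $\Bbbk=\bigcup_N\bQ((q^{1/N}))$. We call a puncture \emph{rational} if it is a $\Bbbk$-point of the normalization of the projective curve. This holds whenever the curve has a non-constant parametrization $X(t),Y(t)\in\Bbbk((t))$ centered at the puncture.

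\begin{theorem}\label{thm:irrational}
Let $P>Q\geq2$ be coprime, with $P$ prime to $6$. Then no puncture of type $2$ is rational.
\end{theorem}
\begin{proof}
We treat $X=0$. The case $X=\infty$ is the same, with $X$ and $U$ inverted. Near $z=q^{1/2}$, the function $\tau=z^{Q/P}U(z)$ is a formal local coordinate defined over $\Bbbk$, and $\tau^P=X$. So the $P$ solutions of \eqref{eqn:BEM} near this point are
\[
z_i=Z(\omega^i\tau),\qquad i\in\bZ/P,
\]
where $Z\in\Bbbk[[\tau]]$ and $\omega$ is a primitive $P$-th root of unity.

The punctures over $X=0$ are the orbits of the sets $I$ under the local monodromy, which acts on the indices $i$ by translation. If $I$ has type $2$ and contains $z_i,z_{i'}$, then the non-zero class $\pm(i-i')$ depends only on the puncture. Since $P$ is odd, there is an automorphism of $\bar\Bbbk$ over $\Bbbk$ with $\omega\mapsto\omega^2$. It doubles this class. A rational puncture would therefore satisfy $2(i-i')=\pm(i-i')$ in $\bZ/P$. This is impossible, because $i\neq i'$ and $3\nmid P$.
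\end{proof}

Suppose that a filling with $b_1=1$ had the slope of type $2$, and that its disk potential parametrized the augmentation curve as in \cite{AENV,CEL}. Choose the local systems which are trivial on the torsion of $H_1$. Then $X$ and $Y$ are, up to sign, monomials in $q$ and the open modulus $t$, multiplied by exponentials of series whose coefficients are rational disk counts. This would give a rational puncture of type $2$. So no such brane exists when $P$ is prime to $6$. The first example is the cinquefoil $K_{5,2}$.

\end{document}
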